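\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\uhr{\upharpoonright}

\title{A short proof that no $K$-degree is maximal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 03D32; Secondary 03D30, 68Q30}
\keywords{Kolmogorov complexity, algorithmic randomness, $K$-degree, $C$-degree}

\begin{document}

\begin{abstract}
Reals can be ordered by comparing the Kolmogorov complexity of their prefixes, length by length. Liu recently proved that this order has no maximal element. We give a simpler proof. Like Liu, we cut a real into blocks and apply a permutation to each block, but we let the block length grow only after a block whose first half is zero. The complexity estimate then reduces to one geometric series, and one map does the work of sixteen. This map strictly raises the $K$-degree of every 1-random real, and it also yields Liu's theorems on plain complexity and on relative randomness.
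\end{abstract}

\maketitle

\section{Introduction}

The prefix-free complexity $K(\sigma)$ of a binary string $\sigma$ is the least length of a program for $\sigma$ on a fixed optimal prefix-free machine. Without the prefix-free requirement one obtains the plain complexity $C(\sigma)$. The Levin--Schnorr theorem identifies the Martin-L\"of random, or \emph{1-random}, reals $z\in2^\omega$ as those for which $K(z\uhr n)-n$ is bounded below. See \cite{DH10,Nies09} for this background.

Following Downey, Hirschfeldt and LaForte \cite{DHL04}, we compare two reals by
\[
 z\leq_K w\quad\Longleftrightarrow\quad
 (\exists c)(\forall n)\ K(z\uhr n)\leq K(w\uhr n)+c.
\]
The strict part of this preorder is denoted by $<_K$, and its equivalence classes are the \emph{$K$-degrees}. Using $C$ in place of $K$ gives $\leq_C$, $<_C$ and the \emph{$C$-degrees}.

The $K$-degrees have no greatest element \cite{YDD04}. Miller and Yu found pairs of 1-random reals with no upper bound \cite{MY08}, as well as strictly comparable pairs \cite{MY11}. Miller \cite{Miller09} showed that only countably many reals lie above a given 2-random real. For the stronger computable Lipschitz reducibility, Lewis and Barmpalias \cite{LB07} ruled out maximal degrees. For $\leq_K$ the problem was posed by Miller and Nies \cite[Question~9.7]{MN06} and solved by Liu \cite{Liu}. Our purpose is to give a simpler proof of that result.

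\begin{theorem}[Liu]\label{thK}
For every real $z$ there is a real $w$ with $z<_K w$.
\end{theorem}

It is not enough to treat 1-random $z$, because it is unknown whether every real is $K$-below a 1-random one \cite[Question~9.8]{MN06}. See \cite{BL26,Wang,Zhao} for recent work on that question. In particular, Zhao \cite{Zhao} places every real below one of effective dimension $1$, which gives another proof of Theorem~\ref{thK} for reals of dimension less than $1$. The only earlier proof of the full theorem that we know of is Liu's.

Liu also gives finitely many total functionals such that each 1-random real has its $K$-degree raised by at least one of them \cite[Theorem~1.2]{Liu}. Our proof shows that a single functional suffices.

\begin{theorem}\label{thOne}
There is a total Turing functional $f$ such that $z<_K f(z)$ and $z<_C f(z)$ for every 1-random real $z$.
\end{theorem}

The other two theorems of \cite{Liu} follow with little extra work.

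\begin{theorem}[Liu]\label{thC}
For every real $z$ there is a real $w$ with $z<_C w$.
\end{theorem}

\begin{theorem}[Liu]\label{thRel}
Let $z$ be 1-random relative to an oracle $d$. Then some $w\equiv_{tt}z$ is 1-random relative to $d$ and satisfies $z<_K w$ and $z<_C w$, while
\[
 |K(z\uhr n)-K(w\uhr n)|+|C(z\uhr n)-C(w\uhr n)|
\]
is bounded on an infinite set of lengths $n$.
\end{theorem}

\noindent\textbf{Intuition.}
Liu's idea is to cut $z$ into blocks $xy$ with $|x|=|y|=m$, and to move $y$ into the first half whenever $x=0^m$. Such blocks are called \emph{rooted}. If this operation fails to raise the $K$-degree, then each rooted block adds only a constant to the complexity of $z$, a saving of about $2m$ bits. We take this idea from \cite{Liu}, together with the use of shifts by one to keep prefixes recoverable and the overall case distinction. In particular, Lemma~\ref{lemRoot} below is \cite[Lemma~2.5]{Liu}, reproved for our map.

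The main work in \cite{Liu} is to turn these savings into a bound at \emph{every} length. There the $i$th block has length about $2\log i$, so a long wait for the next rooted block can use up the earlier savings. This is overcome with sixteen maps, a potential function, and a further estimate for the lengths between rooted blocks.

Our main change is to \emph{keep $m$ fixed until a rooted block appears, and then increase it by one}. The waiting time is now geometric. As a result, the wait costs at most $\frac32m+O(1)$ extra bits however long it lasts, while the rooted block that ends it saves $2m-O(1)$. Adding these up is the whole estimate. We also use a simpler permutation, which leaves the second half of each block alone. Finally, the estimate applies directly to $C$, so Solovay's formula relating $K$ and $C$ is no longer needed for Theorem~\ref{thC}.

\medskip
\noindent\textbf{Organization.}
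Section~\ref{secFrame} says what is required of $f$. Section~\ref{secCon} defines $f$ and reduces the theorems to two propositions. The proof of Theorem~\ref{thK} is finished in Section~\ref{secK}. Section~\ref{secC} is needed only for the other three theorems.

\medskip
\noindent\textbf{Notation.}
Juxtaposition denotes concatenation, $[\sigma]$ is the set of reals extending $\sigma$, and logarithms are to base $2$. A string of length $m$ is identified with an integer in $[0,2^m)$, most significant bit first. The constant in $O(\cdot)$ is absolute, and the one in $O_z(\cdot)$ depends only on $z$. The letter $Q$ stands for either $K$ or $C$. Besides Kraft's inequality $\sum_\sigma2^{-K(\sigma)}\leq1$, the proof of Theorem~\ref{thK} uses only three textbook facts \cite{DH10,Nies09}.
\begin{itemize}
\item[(F1)] For each partial computable $\varphi$ there is $c$ such that $Q(\varphi(\sigma))\leq Q(\sigma)+c$ whenever $\varphi(\sigma)$ is defined.
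\item[(F2)] $Q(\sigma\tau)\leq Q(\sigma)+K(\tau)+O(1)$. (Put a prefix-free program for $\tau$ in front of a program for $\sigma$.)
\item[(F3)] The coding theorem: if $(\tau_i,p_i)$ is a computable sequence of strings and positive real weights with $\sum_ip_i<\infty$, then there is $c$ such that $K(\tau_i)\leq-\log p_i+c$ for all $i$.
\end{itemize}

\section{Proof of main results}

\subsection{Framework and observation}\label{secFrame}
We construct a map $f:2^\omega\to2^\omega$ with two properties. First, $z\leq_K f(z)$ for all $z$. Second, if $f(z)\leq_K z$, then $K(z\uhr n)-n$ is bounded above. A real with such a bound is not maximal, because
\begin{equation}\label{eqExcess}
 \text{some real $r$ satisfies }K(r\uhr n)-n\to\infty.
\end{equation}
Indeed, for the uniform measure,
\[
 \int\sum_n2^{\,n-K(r\uhr n)}\,dr=\sum_\sigma2^{-K(\sigma)}\leq1,
\]
so the series under the integral converges for almost every $r$. (This is the computation behind the ample excess lemma of Miller and Yu \cite{MY08}.)

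\subsection{Construction of $f$}\label{secCon}
A \emph{block} is a string $xy$ with $|x|=|y|=m\geq1$. It is \emph{rooted} if $x=0^m$. Define $g(xy):=x'y$, where $x'$ is the $m$-bit string
\[
 x':=\begin{cases}
 y&\text{if }x=0,\\
 x-1&\text{if }0<x\leq y,\\
 x&\text{if }x>y.
 \end{cases}
\]
For fixed $y$, the map $x\mapsto x'$ rotates $\{0,\dots,y\}$ by one step and fixes everything else.\footnote{Its inverse is the update of positions in move-to-front coding \cite{Ryabko,BSTW}: $x$ is the position of $x'$ in the list $0,1,\dots,2^m-1$ after $y$ has been moved to the front.} Hence $g$ permutes the blocks of each length, and
\begin{equation}\label{eqThree}
 x\in\{0,\ x',\ x'+1\}.
\end{equation}

Cut a real $z$ into blocks $z_1z_2\cdots$ from left to right by the rule
\[
 |z_1|=2,\qquad
 |z_{i+1}|=\begin{cases}
 |z_i|+2&\text{if $z_i$ is rooted},\\
 |z_i|&\text{otherwise},
 \end{cases}
\]
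and put
\[
 f(z):=g(z_1)g(z_2)\cdots.
\]
This is a total Turing functional. Call a prefix $\sigma=z_1\cdots z_i$ with $i\geq0$ \emph{complete}, and write $f(\sigma):=g(z_1)\cdots g(z_i)$. From $\sigma$ alone one can compute its blocks and the length of the next block.

The map $f$ can be undone block by block. Once $z_1,\dots,z_i$ are known, so is $|z_{i+1}|$, and we obtain $z_{i+1}$ by applying $g^{-1}$ to that many further bits of $f(z)$. We call this procedure \emph{decoding}. On a finite input, decoding stops when too few bits remain for the next block.

\begin{claim}\label{clList}
Every real $z$ satisfies $z\leq_Q f(z)$.
\end{claim}

\begin{proof}
Decoding $f(z)\uhr n$ yields the longest complete prefix $\sigma$ of $z\uhr n$. Let $xy$ be the next block of $z$, of length $2m$. The bits left over form a proper prefix of $x'y$. Write them as $uv$, where $u=x'\uhr\ell$ for some $\ell\leq m$, and $v$ is a prefix of $y$ that is empty unless $\ell=m$. Then $z\uhr n=\sigma(x\uhr\ell)v$. By \eqref{eqThree}, the integer $x\uhr\ell=\lfloor x/2^{m-\ell}\rfloor$ is $0$, $u$ or $u+1$. So one of three fixed partial computable functions sends $f(z)\uhr n$ to $z\uhr n$, and (F1) applies.
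\end{proof}

The second property required of $f$ is the following.

\begin{proposition}\label{propK}
If $f(z)\leq_K z$, then $K(z\uhr n)\leq n+O_z(1)$ for all $n$.
\end{proposition}

For Theorems~\ref{thOne}--\ref{thRel} we use a sharper form, valid for both complexities.

\begin{proposition}\label{propQ}
If $f(z)\leq_Q z$, then $Q(z\uhr n)\leq n-3\log n+O_z(1)$ for all $n\geq1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thK} from Proposition~\ref{propK}]
By Claim~\ref{clList}, either $z<_K f(z)$ or $f(z)\leq_K z$. In the second case, Proposition~\ref{propK} gives $z<_K r$ for any $r$ as in \eqref{eqExcess}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thOne} and~\ref{thC} from Proposition~\ref{propQ}]
Prefixing a shortest plain program with a code for its length shows that $K(\sigma)\leq C(\sigma)+2\log|\sigma|+O(1)$ for nonempty $\sigma$. By the Levin--Schnorr theorem, every 1-random $r$ therefore satisfies
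\[
 Q(r\uhr n)\geq n-2\log n-O_r(1).
\]
By Claim~\ref{clList} and Proposition~\ref{propQ}, for each $z$ either $z<_Q f(z)$, or $z<_Q r$ for all 1-random $r$. With $Q=C$ this proves Theorem~\ref{thC}. If $z$ is 1-random, the second alternative would give $z<_Q z$, so the first holds. This proves Theorem~\ref{thOne}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thRel} from Theorem~\ref{thOne}]
Take $w=f(z)$, so that $z<_K w$ and $z<_C w$. Each of the infinitely many complete prefixes $\sigma$ of $z$ computes $f(\sigma)=w\uhr|\sigma|$, and conversely. By (F1), both differences are bounded at these lengths.

Decoding can be run on any real and returns its unique preimage under $f$. So $f$ has a total computable inverse, and $w\equiv_{tt}z$. Moreover, for complete $\sigma$ the map $f$ sends $[\sigma]$ onto $[f(\sigma)]$, which has the same measure. Every open set is a disjoint union of cylinders $[\sigma]$ with $\sigma$ complete, so the homeomorphism $f$ preserves the measure of open sets. The preimage of a Martin-L\"of test relative to $d$ covering $w$ would thus be such a test covering $z$. Hence $w$ is 1-random relative to $d$.
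\end{proof}

\subsection{Proof of Proposition~\ref{propK}}\label{secK}
Assume $f(z)\leq_Q z$. Only $Q=K$ is needed here, but the argument is the same for $Q=C$.

\begin{lemma}[Cost of a rooted block]\label{lemRoot}
If $\sigma$ is a complete prefix of $z$ and the next block of $z$ is the rooted block $0^my$, then $Q(\sigma0^my)\leq Q(\sigma)+O_z(1)$.
\end{lemma}

\begin{proof}
Since $g(0^my)=yy$, the prefixes of $f(z)$ and $z$ of length $|\sigma|+m$ are $f(\sigma)y$ and $\sigma0^m$. Therefore
\[
 Q(\sigma0^my)\leq Q(f(\sigma)y)+O(1)\leq Q(\sigma0^m)+O_z(1)\leq Q(\sigma)+O_z(1).
\]
The middle step is the assumption $f(z)\leq_Q z$. The outer steps are (F1): decoding $f(\sigma)y$ returns $\sigma$ with $y$ left over, and $\sigma$ determines $m$.
\end{proof}

Let $T_m$ be the set of strings consisting of any number $t\geq0$ of non-rooted blocks of length $2m$, followed by fewer than $2m$ arbitrary bits.

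\begin{lemma}[Cost of waiting]\label{lemWait}
$K(\tau)\leq|\tau|+\frac32m+O(1)$ for all $m\geq1$ and $\tau\in T_m$.
\end{lemma}

\begin{proof}
For each $t$ there are $2m$ possible lengths, and $T_m$ contains a fraction $(1-2^{-m})^t$ of the strings of each of these lengths. Thus
\begin{equation}\label{eqGeo}
 \sum_{\tau\in T_m}2^{-|\tau|}=2m\sum_{t\geq0}(1-2^{-m})^t=2m\,2^m.
\end{equation}
So the weights $2^{-|\tau|-3m/2}$, indexed by the pairs $(m,\tau)$ with $\tau\in T_m$, have sum $\sum_m2m\,2^{-m/2}<\infty$. Apply (F3).
\end{proof}

Now fix $n$, and let $\rho_1,\dots,\rho_{m-1}$, where $m\geq1$, be the rooted blocks of $z$ that lie entirely within $z\uhr n$. By the rule for block lengths,
\[
 z\uhr n=\tau_1\rho_1\cdots\tau_{m-1}\rho_{m-1}\tau_m
 \qquad\text{with $|\rho_j|=2j$ and $\tau_j\in T_j$.}
\]
In particular, $\sum_j|\tau_j|=n-m(m-1)$. Build this string from left to right, using (F2) to append each $\tau_j$ and Lemma~\ref{lemRoot} to append each $\rho_j$. With Lemma~\ref{lemWait} we obtain
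\begin{equation}\label{eqMain}
\begin{aligned}
 Q(z\uhr n)&\leq\sum_{j=1}^mK(\tau_j)+O_z(m)\\
 &\leq n-m(m-1)+\tfrac34m(m+1)+O_z(m)\\
 &=n-\tfrac14m^2+O_z(m).
\end{aligned}
\end{equation}
For any constant $c$ we have $cm-\frac14m^2\leq c^2$, so $Q(z\uhr n)\leq n+O_z(1)$. This proves Proposition~\ref{propK}, and with it Theorem~\ref{thK}.\qed

\subsection{Proof of Proposition~\ref{propQ}}\label{secC}
We improve one term in \eqref{eqMain}. A string $\tau\in T_j$ with $t$ whole blocks has $|\tau|+1\leq2j(t+1)$. Counting as in \eqref{eqGeo}, and using $\sum_{t\geq0}(t+1)(t+2)(t+3)q^t=6(1-q)^{-4}$ for $0<q<1$, we get
\[
 \sum_{\tau\in T_j}(|\tau|+1)^3\,2^{-|\tau|}
 \leq(2j)^4\sum_{t\geq0}(t+1)^3(1-2^{-j})^t
 \leq6\,(2j)^4\,2^{4j}.
\]
After multiplication by $2^{-5j}$ this is summable over $j$, so (F3) gives
\begin{equation}\label{eqLong}
 K(\tau)\leq|\tau|-3\log(|\tau|+1)+5j+O(1)
 \qquad(j\geq1,\ \tau\in T_j).
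\end{equation}

Let $n\geq1$, decompose $z\uhr n$ as in Section~\ref{secK}, and put $L=\max_j|\tau_j|$. Then $n\leq mL+m(m-1)\leq m^2(L+1)$, so $\log(L+1)\geq\log n-2\log m$. In \eqref{eqMain}, use \eqref{eqLong} for one $\tau_j$ of length $L$ and Lemma~\ref{lemWait} for the others. The terms $5j$ and $6\log m$ are $O(m)$, and hence
\[
 Q(z\uhr n)\leq n-3\log n-\tfrac14m^2+O_z(m)\leq n-3\log n+O_z(1).
\]
This proves Proposition~\ref{propQ}.\qed

\begin{thebibliography}{99}

\bibitem{BL26}
G. Barmpalias and L. Liu, \emph{Martin-L\"of randomness and $rK$-reducibility}, arXiv:2610.39174, 2026.

\bibitem{BSTW}
J. L. Bentley, D. D. Sleator, R. E. Tarjan and V. K. Wei, \emph{A locally adaptive data compression scheme}, Comm. ACM \textbf{29} (1986), 320--330.

\bibitem{DH10}
R. G. Downey and D. R. Hirschfeldt, \emph{Algorithmic Randomness and Complexity}, Springer, 2010.

\bibitem{DHL04}
R. G. Downey, D. R. Hirschfeldt and G. LaForte, \emph{Randomness and reducibility}, J. Comput. System Sci. \textbf{68} (2004), 96--114.

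\bibitem{LB07}
A. E. M. Lewis and G. Barmpalias, \emph{Randomness and the linear degrees of computability}, Ann. Pure Appl. Logic \textbf{145} (2007), 252--257.

\bibitem{Liu}
L. Liu, \emph{There is no maximal $K$-degree}, arXiv:2609.11054, 2026.

\bibitem{Miller09}
J. S. Miller, \emph{The $K$-degrees, low for $K$ degrees, and weakly low for $K$ sets}, Notre Dame J. Form. Log. \textbf{50} (2009), 381--391.

\bibitem{MN06}
J. S. Miller and A. Nies, \emph{Randomness and computability: open questions}, Bull. Symbolic Logic \textbf{12} (2006), 390--410.

\bibitem{MY08}
J. S. Miller and L. Yu, \emph{On initial segment complexity and degrees of randomness}, Trans. Amer. Math. Soc. \textbf{360} (2008), 3193--3210.

\bibitem{MY11}
J. S. Miller and L. Yu, \emph{Oscillation in the initial segment complexity of random reals}, Adv. Math. \textbf{226} (2011), 4816--4840.

\bibitem{Nies09}
A. Nies, \emph{Computability and Randomness}, Oxford University Press, 2009.

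\bibitem{Ryabko}
B. Ya. Ryabko, \emph{Data compression by means of a ``book stack''}, Problems Inform. Transmission \textbf{16} (1980), 265--269.

\bibitem{Wang}
Y. Wang, \emph{Incompatibility and the existential theory of the $K$-degrees}, arXiv:2611.38265, 2026.

\bibitem{YDD04}
L. Yu, D. Ding and R. Downey, \emph{The Kolmogorov complexity of random reals}, Ann. Pure Appl. Logic \textbf{129} (2004), 163--180.

\bibitem{Zhao}
X. Zhao, \emph{Effective Hausdorff dimension one is cofinal in the $K$-degrees}, arXiv:2611.01421, 2026.

\end{thebibliography}

\end{document}
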